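\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\step}[2]{\medskip\noindent$\bullet$~\textsc{Step #1.} \textsl{#2}}
\newcommand{\topic}[1]{\medskip\noindent\textsc{#1}}

\begin{document}
\title{\textbf{Local bounds and Harnack inequalities for\\
very fast diffusion by scaling envelopes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the local positivity estimate ($0<m<1$) and the local
smoothing effect (all $m<1$) of Bonforte and V\'azquez for the fast diffusion
equation, and we deduce their Harnack inequalities. Both estimates come from one
device. The infimum, or supremum, of the time rescalings of a local solution is a
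supersolution, or subsolution, and we apply Green's formula to its time integral.
Neither proof needs an auxiliary evolution problem, a reflection principle, or a
De Giorgi--Moser iteration.
\end{abstract}

\section*{\large Introduction}

This note concerns nonnegative local solutions, in dimension $d\ge1$, of the fast
diffusion equation
\begin{equation}\label{FDE}
\partial_t u=\Delta\Phi(u),\qquad
\Phi(u)=\begin{cases}u^m,&0<m<1,\\ \log u,&m=0,\\ u^m/m,&m<0.\end{cases}
\end{equation}
For $m>0$ we omit the factor $1/m$, as is done in \cite[Section 1.1]{BV}. To restore
it, divide all times in the estimates by $m$.

The main results of Bonforte and V\'azquez in \cite{BV} are a lower and an upper bound
that require no information on the lateral boundary. They remain valid in the very fast
range $m\le m_c=(d-2)/d$, and for $0<m<1$ they combine into Harnack inequalities of
forward, backward and elliptic type. Our purpose is to prove these results in a simpler
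way.

\subsection*{\large Precedents and problems}

\topic{Positivity.} The lower bound has the form introduced by Aronson and Caffarelli
\cite{AC} for $m>1$. The proof in \cite{BV} compares $u$ with the solution of a
Dirichlet problem, to which it applies a flux lemma, Aleksandrov's reflection principle
and the time monotonicity of B\'enilan and Crandall \cite{BC}. The same authors later
found a simpler argument \cite{BV2}. It replaces the flux by weighted integrals, but
keeps the auxiliary problem and the reflection. Positivity has also been proved without
reflection, for more general equations and by considerably longer arguments
\cite{DGV,BS}.

\topic{Boundedness.} For $m_c<m<1$ the local smoothing effect goes back to Herrero and
Pierre \cite{HP}. In the lower range it is obtained from a local $L^p$ estimate together
with the iteration of Moser \cite{BV,BS} or of De Giorgi \cite{DGV}; see the survey
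\cite[Section 4]{BF}.

\topic{Green functions.} For the homogeneous Dirichlet problem there is a quicker route
to upper and lower bounds. This is the Green function method, introduced in \cite{BV3}
and adapted to fast diffusion in \cite{BII,BF}, and it is the closest precedent of our
argument. It rests on the B\'enilan--Crandall property that $t^{-1/(1-m)}u$ is
nonincreasing in time. Local solutions do not have this property, since mass may enter
through the boundary at any moment.

\subsection*{\large Results and organization}

Our observation is that the missing monotonicity can be imposed. Put $\alpha=1/(1-m)$,
so that $\alpha m=\alpha-1$. If $u$ is a solution, then so is
\[
u_\lambda(s,x)=\lambda^{-\alpha}u(\lambda s,x),\qquad\lambda>0 .
\]
The envelopes $\inf_{\lambda\le1}u_\lambda$ and $\sup_{\lambda\ge1}u_\lambda$ have the
same initial datum as $u$, and they have the B\'enilan--Crandall property by
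construction. The first is a supersolution lying \emph{below} $u$, and the second is a
subsolution lying \emph{above} $u$.

In Part I the first envelope gives the positivity estimate \cite[Theorem 1.1]{BV}. In
Part II the second gives the smoothing effect \cite[Theorem 2.1]{BV}. In Part III we
deduce the Harnack inequalities. No result of \cite{BV} is used. The Appendix recalls
the proofs of two standard facts.

\topic{Notations.} We write $B_r=B_r(0)$, $u_0=u(0)$ and
\[
p_c=\frac{d(1-m)}2,\qquad \vartheta_p=\frac1{2(p-p_c)}.
\]
A \emph{solution} in $[0,T]\times\Omega$ is a function
$0\le u\in C([0,T];L^1_\loc(\Omega))$ which satisfies \eqref{FDE} in distributions in
$Q=(0,T)\times\Omega$, with $\Phi(u)\in L^1_\loc(Q)$, and which is of one of the usual
kinds:
\begin{itemize}\itemsep0pt
\item a strong solution, $\partial_tu\in L^1_\loc(Q)$;
\item a weak energy solution, $\Phi(u)\in L^2_\loc(0,T;H^1_\loc(\Omega))$;
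\item a limit in $L^1_\loc(Q)$ of strong solutions, or of weak energy solutions.
\end{itemize}
This includes the smooth solutions and their limits, with which \cite{BV} works. We do
not assume that $u$ is locally bounded. Suprema and infima in $x$ are essential ones, so
for continuous solutions they bound the value at each point of the ball.

\topic{Tools.} Parts I and II use the following classical facts.

\smallskip\noindent
\textbf{(A)} \textsl{Minima and maxima.} Let $u_1,\dots,u_k$ be rescalings of a
solution, defined on a common cylinder. Then, in the sense of distributions,
$\max\{1,u_1,\dots,u_k\}$ is a subsolution and, for $m>0$, $\min\{u_1,\dots,u_k\}$ is a
supersolution. This is Kato's inequality; see Appendix A1.

\smallskip\noindent
\textbf{(B)} \textsl{Green's formula.} Let $W$ and $f\ge0$ be locally integrable. If
$W\ge0$ and $-\Delta W\ge f$ in $B_3$, then $W$ dominates the Green potential of $f$.
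The Green function of $B_3$ is at least some $c(d)>0$ on $B_2\times B_2$, so
\begin{equation}\label{G1}
W\ge c(d)\int_{B_2}f\qquad\text{a.e.\ in }B_2 .
\end{equation}
Let $G$ be the Green function of $B_1$ with pole at $0$, extended by zero. If
$-\Delta W\le f$ in $\Omega$, then
\begin{equation}\label{G2}
W(x)\le\frac1{|B_1|}\int_{B_1(x)}W+(G*f)(x)
\qquad\text{for a.e.\ $x$ with }\overline{B_1(x)}\subset\Omega .
\end{equation}
To see this, mollify, write Green's formula in $B_r(x)$, and average over $r<1$.

\smallskip\noindent
\textbf{(C)} \textsl{A test function.} Let $\rho=4-|x|^2$, and let $\varphi=e^{-1/\rho}$
in $B_2$ and $\varphi=0$ outside. Then
\[
\Delta\varphi=a\varphi,\qquad a=4|x|^2(\rho^{-4}-2\rho^{-3})-2d\rho^{-2}\quad\text{in }B_2 .
\]
Since $a\to+\infty$ at $\partial B_2$, we have $a\ge-\Lambda$ for some
$\Lambda=\Lambda(d)>0$. Moreover, $|a|^q\varphi$ is bounded for each $q>0$.

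\section{\large Part I. Local lower bounds}

We begin with solutions that vanish at a time $T$. The following is
\cite[Theorem 1.1]{BV}, with the value at the centre improved to the infimum over a
ball.

\begin{thm}\label{lower}
Let $0<m<1$, let $u$ be a solution in $[0,T]\times B_{3R}(x_0)$ with $u(T)=0$, and put
$M=\int_{B_R(x_0)}u_0$. Then for $0<t\le T$
\begin{equation}\label{ACest}
R^{-d}M\le C_1R^{-\frac2{1-m}}\,t^{\frac1{1-m}}
+C_2\,T^{\frac1{1-m}}R^{-2}\,t^{-\frac m{1-m}}\inf_{B_{2R}(x_0)}u^m(t),
\end{equation}
where $C_1,C_2>0$ depend only on $d$. In particular, the time
\begin{equation}\label{tstar}
t_*=(2C_1)^{m-1}R^{2-d(1-m)}M^{1-m}
\end{equation}
is smaller than $T$, and
\begin{equation}\label{posit}
\inf_{B_{2R}(x_0)}u^m(t)\ge\frac1{2C_2}\,R^{2-d}M\,T^{-\frac1{1-m}}\,t^{\frac m{1-m}}
\qquad\text{for }0<t\le t_* .
\end{equation}
\end{thm}

\begin{proof}
Passing to $u(R^2t,x_0+Rx)$, we may assume $R=1$ and $x_0=0$.

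\step{1}{The lower envelope.} Let $\lambda_1=1,\lambda_2,\dots$ be dense in $(0,1]$, and
put $v=\inf_ju_{\lambda_j}$ on $[0,T]\times B_3$. Then $0\le v\le u$, $v(0)=u_0$ and
$v(T)=0$. Letting $\lambda_j\to t/s$ along a subsequence, we get
\begin{equation}\label{mono}
v(s)\le(s/t)^\alpha u(t)\qquad\text{for }t\le s\le T .
\end{equation}
Moreover, for $0\le s_1\le s_2\le T$,
\begin{equation}\label{super}
v(s_1)-v(s_2)\le-\Delta\int_{s_1}^{s_2}v^m\rd s\qquad\text{in }\mathcal D'(B_3).
\end{equation}
Indeed, this holds for $\min_{j\le k}u_{\lambda_j}$ by (A), and it passes to the limit
$k\to\infty$ by dominated convergence.

\step{2}{Before time $t$.} Let $z(s)=\int(v(s)+t^\alpha)\varphi\rd x$, a bounded function
of $s$. Considering separately $v\le t^\alpha$ and $v>t^\alpha$, we see that
$v^m\le(v+t^\alpha)/t$. Since $-\Delta\varphi\le\Lambda\varphi$, testing \eqref{super}
with $\varphi$ gives
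\[
z(s)\le z(t)+\frac\Lambda t\int_s^tz(\sigma)\rd\sigma,\qquad 0\le s\le t .
\]
By Gronwall's lemma $z(0)\le e^\Lambda z(t)$, and therefore
\begin{equation}\label{before}
\int_{B_1}u_0\le C(d)\,t^\alpha+C(d)\int_{B_2}v(t).
\end{equation}

\step{3}{After time $t$.} By \eqref{super}, the function $W=\int_t^Tv^m\rd s\ge0$
satisfies $-\Delta W\ge v(t)$. From \eqref{G1} and \eqref{mono} we obtain, for a.e.\
$x\in B_2$,
\[
c(d)\int_{B_2}v(t)\le W(x)\le u^m(t,x)\int_t^T(s/t)^{\alpha m}\rd s
\le T^\alpha t^{-\alpha m}u^m(t,x).
\]
Inserting this in \eqref{before} proves \eqref{ACest}.

Finally, $C_1t_*^\alpha=M/2$. Hence \eqref{ACest} at $t=T$ gives $t_*<T$, and at
$t\le t_*$ it gives \eqref{posit}.
\end{proof}

\section{\large Part II. Local upper bounds}

Now $m<1$ is arbitrary. The next result is \cite[Theorem 2.1]{BV}. Its condition on $p$
means $p\ge1$ when $m>m_c$, and $p>p_c$ when $m\le m_c$.

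\begin{thm}\label{upper}
Let $m<1$, $1\le p<\infty$ and $p>p_c$. If $u$ is a solution in $[0,T]\times B_R(x_0)$,
then for $0<t\le T$
\begin{equation}\label{smooth}
\sup_{B_{R/2}(x_0)}u(t)\le\frac{C}{t^{d\vartheta_p}}
\left[\int_{B_R(x_0)}u_0^p\rd x\right]^{2\vartheta_p}
+C\left[\frac t{R^2}\right]^{\frac1{1-m}},
\end{equation}
where $C$ depends only on $m,d,p$.
\end{thm}

We first bound the solution pointwise by a potential of its initial datum. The theorem
then follows from Young's convolution inequality and scaling.

\subsection{\large A pointwise estimate}

The function $\Psi=\Phi-\Phi(1)$ is strictly increasing, concave and nonnegative on
$[1,\infty)$. For $z\ge0$ put
\[
F(z)=\int_0^1\Psi\big(\max\{1,s^\alpha z\}\big)\rd s .
\]

\begin{lem}\label{potential}
Let $u$ be a solution in $[0,1]\times B_{r+2}$ with $\int_{B_{r+2}}u_0\le N$. There is
$K=K(m,d,N)\ge1$ such that
\begin{equation}\label{pot}
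F(u(1))\le\Psi(K)+G*u_0\qquad\text{a.e.\ in }B_r .
\end{equation}
\end{lem}

\begin{proof}
Set $u=0$ for times greater than $1$, and let $\lambda_1=1,\lambda_2,\dots$ be dense in
$[1,\infty)$.

\step{1}{The upper envelope.} Put $v_k=\max\{1,u_{\lambda_1},\dots,u_{\lambda_k}\}$. By
(A), $v_k$ is a subsolution away from the times $1/\lambda_j$, $j\le k$, and at those
times it can only jump downwards. Also $v_k(0)=\max\{1,u_0\}\le1+u_0$. Hence, for
$0\le s\le1$,
\begin{equation}\label{sub}
v_k(s)\le1+u_0+\Delta\int_0^s\Psi(v_k)\rd\sigma\qquad\text{in }\mathcal D'(B_{r+2}).
\end{equation}

\step{2}{Its mass.} Let $\mu=\max\{m,1/2\}$. For $v\ge1$ we have $\Psi(v)\le2v^\mu$; when
$m\le0$ this follows from $\Psi(v)\le\log v$. Thus $a\Psi(v)\le v+(2|a|)^{1/(1-\mu)}$.
Fix $x\in B_r$ and test \eqref{sub} with $\varphi(\cdot-x)$. By (C), the bounded function
$y(s)=\int v_k(s)\varphi(\cdot-x)$ satisfies
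\[
y(s)\le C(m,d)+N+\int_0^sy(\sigma)\rd\sigma .
\]
By Gronwall's lemma, the mean of $v_k(s)$ over $B_1(x)$ is at most some $K=K(m,d,N)$ for
all $s\le1$.

\step{3}{Its time integral.} Let $W_k=\int_0^1\Psi(v_k)\rd s$. By Jensen's inequality the
mean of $W_k$ over $B_1(x)$ is at most $\Psi(K)$. Since $v_k(1)\ge1$, \eqref{sub} gives
$-\Delta W_k\le u_0$. So \eqref{G2} yields
\[
W_k\le\Psi(K)+G*u_0\qquad\text{a.e.\ in }B_r .
\]
For $0<s<1$, letting $\lambda_j\uparrow1/s$ along a subsequence shows that
$\lim_kv_k(s)\ge\max\{1,s^\alpha u(1)\}$. By monotone convergence,
$\lim_kW_k\ge F(u(1))$.
\end{proof}

\subsection{\large Proof of Theorem \ref{upper}}

\step{1}{A normalized statement.} We claim that there are an integer $n\ge1$ and
constants $\delta,C_0>0$, depending only on $m,d,p$, such that for every solution in
$[0,n]\times B_{2n+1}$
\begin{equation}\label{normalized}
\|u_0\|_{L^p(B_{2n+1})}\le\delta\quad\Longrightarrow\quad\sup_{B_1}u(n)\le C_0 .
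\end{equation}
We have $G\in L^\ell$ for all $\ell\in[1,\infty]$ with $1-1/\ell<2/d$. Young's inequality
therefore gives
\begin{equation}\label{Young}
\|G*f\|_{\tilde q}\le C\|f\|_q\qquad\text{if }1\le q\le\tilde q\le\infty
\text{ and }\frac1q-\frac1{\tilde q}<\frac2d .
\end{equation}

Suppose first that $m\le0$. Then $p>d/2$, so we may take $q=p$ and $\tilde q=\infty$. Let
$n=1$, and let $K$ be given by Lemma \ref{potential} with $N=1$. Choose $\delta$ so small
that $\int_{B_3}u_0\le1$ and $G*u_0\le\Psi(2K)-\Psi(K)$ in $B_1$. Then
$F(u(1))\le\Psi(2K)$ in $B_1$. This bounds $u(1)$, because
$F(z)\to\Psi(+\infty)>\Psi(2K)$ as $z\to\infty$.

Suppose now that $0<m<1$, and let $\delta=1$. Here $F(z)\ge(1-m)z^m-1$, so \eqref{pot}
gives
\begin{equation}\label{potm}
(1-m)\,u^m(1)\le K^m+G*u_0\qquad\text{a.e.\ in }B_r.
\end{equation}
Since $p>p_c$, we can fix $\gamma$ with $(1-m)/p<\gamma<2/d$. Define
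\[
p_0=p,\qquad\frac m{p_{j+1}}=\Big(\frac1{p_j}-\gamma\Big)_+ .
\]
As long as $p_{j+1}$ is finite, we have by induction
\[
\frac1{p_j}-\frac1{p_{j+1}}=\frac1m\Big(\gamma-\frac{1-m}{p_j}\Big)
\ge\frac1m\Big(\gamma-\frac{1-m}p\Big)>0 .
\]
Hence $p_n=\infty$ for some $n=n(m,d,p)$. Apply \eqref{potm} on the time interval
$[j,j+1]$, and \eqref{Young} with $q=p_j$ and $\tilde q=p_{j+1}/m$. This turns a bound for
$u(j)$ in $L^{p_j}(B_{r+2})$ into a bound for $u(j+1)$ in $L^{p_{j+1}}(B_r)$. Using it $n$
times proves \eqref{normalized}.

\step{2}{Scaling.} We may assume that $I=\int_{B_R(x_0)}u_0^p$ is finite. For
$x_1\in B_{R/2}(x_0)$ and $L>0$, put
\[
A=L\big[t^{-d\vartheta_p}I^{2\vartheta_p}+(t/R^2)^\alpha\big],\qquad
r^2=\frac{A^{m-1}t}n,\qquad
\widehat u(s,y)=\frac1A\,u\Big(\frac{ts}n,\,x_1+ry\Big).
\]
The choice of $r$ makes $\widehat u$ a solution. The two terms of $A$ give, respectively,
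\[
A^{-p}r^{-d}I=n^{d/2}A^{p_c-p}\,t^{-d/2}I\le n^{d/2}L^{p_c-p}
\qquad\text{and}\qquad r^2\le L^{m-1}R^2 .
\]
So if $L=L(m,d,p)$ is large, $\widehat u$ is defined in $[0,n]\times B_{2n+1}$ and
$\|\widehat u(0)\|_{L^p(B_{2n+1})}\le\delta$. By \eqref{normalized}, $u(t)\le C_0A$ a.e.\
in $B_r(x_1)$. Since $x_1$ is arbitrary, \eqref{smooth} follows. \qed

\section{\large Part III. Harnack inequalities}

In this part $0<m<1$, $p$ is as in Theorem \ref{upper}, and $u$ is a solution in
$[0,T]\times B_{3R}(x_0)$ which need not vanish at time $T$. We put
\[
M=\|u_0\|_{L^1(B_R(x_0))},\qquad N=\|u_0\|_{L^p(B_R(x_0))},\qquad H=R^{d-d/p}N/M,
\]
and assume $0<N<\infty$. The time $t_*$ is given by \eqref{tstar}, and $c,C$ are positive
constants depending only on $m,d,p$. After a translation in time, the next theorem gives
\cite[Theorem 3.2]{BV}. The times $s$ and $t$ may come in either order.

\begin{thm}\label{Harnack}
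If $0<\varepsilon\le1$ and $s,t\in[\varepsilon t_*,t_*]\cap[0,T]$, then
\[
\inf_{B_{2R}(x_0)}u(s)\ \ge\ c\,\varepsilon^{\frac{2p\vartheta_p}{1-m}}\,
H^{-2p\vartheta_p-\frac1m}\sup_{B_{R/2}(x_0)}u(t).
\]
\end{thm}

The deduction follows the plan of \cite{BV}, and it is the only place where we need the
Dirichlet problem (see Appendix A2). Let $U$ be the solution in $B_{3R}(x_0)$ with zero
boundary values and initial datum $u_0\chi_{B_R(x_0)}$. Its extinction time $T_m$ is
called the \emph{minimal life time} in \cite{BV}. By comparison $U\le u$. Applying Theorem
\ref{lower} to $U$, we see that for $t\le\min\{T,T_m\}$ the estimates \eqref{ACest} and
\eqref{posit} hold for $u$ with $T_m$ in place of $T$. This is \cite[Corollary 1.2]{BV}.

\begin{proof}[Proof of Theorem \ref{Harnack}]
We again take $R=1$ and $x_0=0$.

\step{1}{The bound $T_m\le CN^{1-m}$.} The function $U$ lies below the Dirichlet solution
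in $B_6$ with the same datum. Theorem \ref{upper}, applied to the latter at time
$\tau=N^{1-m}$, gives $U(\tau)\le CN$ in $B_3$. Let
$Z=\kappa(S-t)^\alpha(10-|x|^2)^{1/m}$. For small $\kappa=\kappa(m,d)$,
\[
\partial_tZ-\Delta Z^m=(S-t)^{\alpha m}
\big[2d\kappa^m-\alpha\kappa(10-|x|^2)^{1/m}\big]\ge0
\qquad\text{in }(\tau,S)\times B_3 .
\]
Take $S=\tau+(CN/\kappa)^{1-m}$. Then $U(\tau)\le Z(\tau)$, and comparison gives $U(S)=0$.

\step{2}{Joining the two estimates.} Recall that $t_*^\alpha=M/(2C_1)$. By \eqref{posit}
with $T_m$, and Step 1,
\[
\inf_{B_2}u(s)\ge cH^{-1/m}s^\alpha\ge c\,\varepsilon^\alpha H^{-1/m}M .
\]
H\"older's inequality gives $H\ge c$, so \eqref{smooth} yields
\[
\sup_{B_{1/2}}u(t)\le C(\varepsilon t_*)^{-d\vartheta_p}N^{2p\vartheta_p}+Ct_*^\alpha
\le C\varepsilon^{-d\vartheta_p}H^{2p\vartheta_p}M .
\]
The theorem follows, since $\alpha+d\vartheta_p=2p\vartheta_p/(1-m)$.
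\end{proof}

\noindent\textbf{Remarks.} (i) If we keep $T_m$ instead of estimating it, \eqref{posit}
and \eqref{smooth} give \cite[Theorem 3.1]{BV}: for $0<s,t\le\min\{t_*,T\}$ with
$s\ge t/2$,
\[
\inf_{B_{2R}(x_0)}u(s)\ge c\left[\frac{R^{2-d}M}{T_m^{\alpha}}\right]^{\frac1m}
\left[\Big(\frac N{t^\alpha}\Big)^{2p\vartheta_p}+\frac1{R^{2\alpha}}\right]^{-1}
\sup_{B_{R/2}(x_0)}u(t).
\]
(ii) When $m>m_c$ we may take $p=1$. Then $H=1$, and the constant in Theorem
\ref{Harnack} does not depend on the solution.

\section{\large Concluding section}

\subsection{\large Some general remarks}

\begin{itemize}
\item In Theorem \ref{lower} the equation enters only through \eqref{super}, used once
before time $t$ and once after it. This takes the place of the existence and comparison
theory, the B\'enilan--Crandall inequality and the reflection principle.

\item In Theorem \ref{upper} the equation enters only through \eqref{sub}. No local $L^p$
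estimate, energy inequality or Sobolev inequality is needed. The number of steps is
finite, so there are no constants to follow, and one step suffices when $p>d/2$. The same
proof covers $d=1,2$ and $m\le0$.

\item The method requires the equation to be homogeneous and independent of time. It does
not cover the quasilinear classes treated in \cite{DGV}.
\end{itemize}

\subsection{\large Short review of related works}

The rescalings $u_\lambda$ are those of B\'enilan and Crandall \cite{BC}, who compare them
with $u$ when the boundary conditions allow it. Step 2 of Theorem \ref{lower} and Step 2
of Lemma \ref{potential} are linearized forms of the local mass estimate of Herrero and
Pierre \cite{HP}. Applying potential theory to the time integral of $u^m$ is a classical
idea, see \cite{HP,DK}. Step 3 of Theorem \ref{lower} and inequality \eqref{potm} are local
counterparts of the two sides of the ``almost representation formula'' for the Dirichlet
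problem in \cite{BII,BF}. For $m=0$ and $d=2$, Topping and Yin \cite{TY} obtained a sharp
local smoothing estimate by means of potentials.

Taking an extremum over symmetries of an equation is familiar from the sup-convolutions of
viscosity theory. What we believe to be new is to take it over the time rescalings of a
local solution, as a substitute for the B\'enilan--Crandall inequality.

\section*{\large Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Both facts below are well known. We recall the arguments to show that they apply to all
the solutions we have admitted.

\subsection*{\large A1\; Kato's inequality}

Let $v$ be a subsolution and $w$ a supersolution, both strong or both of weak energy type.
Then
\begin{equation}\label{Kato}
\partial_t(v-w)_+\le\Delta\big(\Phi(v)-\Phi(w)\big)_+\qquad\text{in }\mathcal D'(Q).
\end{equation}
Consequently, if $u$ is a solution of the same type, $\max\{u,v\}=u+(v-u)_+$ is a
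subsolution and $\min\{u,w\}=u-(u-w)_+$ is a supersolution, again of that type. This gives
(A) by induction. Property (A) passes to limits in $L^1_\loc$, because $\Phi$ is Lipschitz
on $[1,\infty)$, and H\"older continuous on $[0,\infty)$ when $m>0$.

In the strong case, \eqref{Kato} is Kato's inequality \cite{Kato,Brezis}: if
$f,h\in L^1_\loc$ and $\Delta f\ge h$, then $\Delta f_+\ge h\chi_{\{f>0\}}$. Apply it at
a.e.\ time with $f=\Phi(v)-\Phi(w)$ and $h=\partial_t(v-w)$.

In the energy case one doubles the time variable, following Otto \cite{Otto}. Put
$\beta(r)=\min\{r_+/\varepsilon,1\}$, $g=\Phi(v(t,x))-\Phi(w(s,x))$ and
\[
E(\xi,\eta)=\int_\eta^\xi\beta\big(\Phi(r)-\Phi(\eta)\big)\rd r,\qquad
\widetilde E(\xi,\eta)=\int_\eta^\xi\beta\big(\Phi(\xi)-\Phi(r)\big)\rd r .
\]
The function $E$ is convex in $\xi$, $\widetilde E$ is convex in $\eta$, and both increase
to $(\xi-\eta)_+$ as $\varepsilon\downarrow0$. Let $\zeta(t,s,x)\ge0$ be a test function.
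Test the inequality $v(t)-v(t-h)\le\Delta\int_{t-h}^t\Phi(v)$ with $\beta(g)\zeta/h$. By
convexity,
\[
\beta(g)\big(v(t)-v(t-h)\big)\ge E\big(v(t),w(s)\big)-E\big(v(t-h),w(s)\big).
\]
Integrating and letting $h\downarrow0$ gives the first inequality below. The second is
obtained in the same way from $w$.
\begin{align*}
-\iiint E\big(v(t),w(s)\big)\,\partial_t\zeta
&\le-\iiint\nabla\Phi(v(t))\cdot\nabla\big(\beta(g)\zeta\big),\\
-\iiint\widetilde E\big(v(t),w(s)\big)\,\partial_s\zeta
&\le\iiint\nabla\Phi(w(s))\cdot\nabla\big(\beta(g)\zeta\big).
\end{align*}
Add them, discard the term $-\beta'(g)|\nabla g|^2\zeta\le0$, and let
$\varepsilon\downarrow0$. The result is
\[
-\iiint\big(v(t)-w(s)\big)_+(\partial_t\zeta+\partial_s\zeta)\le\iiint g_+\,\Delta\zeta .
\]
Taking $\zeta=\psi(t,x)\,\omega_k(t-s)$, with $\omega_k$ an approximate identity, gives
\eqref{Kato} as $k\to\infty$.

\subsection*{\large A2\; The Dirichlet problem}

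This is used only in Part III. Let $0<m<1$ and $0\le f\in L^1(B_r)$. The problem in $B_r$
with datum $f$ and zero boundary values has a solution $U\in C([0,\infty);L^1(B_r))$. If
$f$ is bounded, $U$ is strong and $U^m\in L^2(0,\infty;H^1_0(B_r))$. In general $U$ is the
increasing limit of the solutions with data $\min\{f,k\}$. See \cite{V} and
\cite[Section 2]{BF}.

The comparison principle we use reads as follows: \textsl{if $w\ge0$ is a solution or a
smooth supersolution in $[\tau,S]\times B_r$ and $U(\tau)\le w(\tau)$, then $U\le w$.}

It is enough to prove it for bounded $f$. Then $U$ is both strong and of energy type, so
\eqref{Kato} holds for the pair $U,w$, by approximation if $w$ is a limit solution. Let
$b=r^2-|x|^2$. Take a smooth convex $\theta\ge0$ that vanishes near $0$ and has $\theta'=1$
on $[1,\infty)$. The functions $\zeta_k=\theta(kb)/k$ have compact support in $B_r$,
converge to $b$, and satisfy $\Delta\zeta_k\le Cb^{-1}\chi_{\{b<1/k\}}$. Hence
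\[
\int_{B_r}(U-w)_+(t)\,\zeta_k\rd x\le C\int_\tau^t\!\!\int_{\{0<b<1/k\}}\frac{U^m}b\rd x\rd s .
\]
By Hardy's inequality $U^m/b\in L^2$, so the right-hand side tends to zero as
$k\to\infty$. Thus $U\le w$.

\end{document}
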